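\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{On Chebotarev's Resolvent Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

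\begin{abstract}
Chebotarev asserted that an equation whose Galois group is simple and lies in a continuous group of transformations of $s$-dimensional space has a resolvent with $s$ parameters. Without accessory irrationalities this is false. We give a short proof of the theorem with accessory irrationalities, as he later understood it, and show that one square root and one equation with $s-1$ parameters suffice. The proof uses no classification and no Galois cohomology.
\end{abstract}

\maketitle

The main theorem of N. G. Chebotarev's paper on the Klein--Hilbert problem \cite[Theorem 3.1]{Ch1} reduces an equation to $s$ parameters whenever its Galois group is simple and is contained in an $s$-group, that is, in a continuous group of transformations of $s$ variables. His argument relies on the Killing--Cartan list of simple groups and their largest subgroups, and is carried out for the linear and orthogonal groups. In this note I give a proof that is the same for all groups. The resolvent is read off from the kernel of one matrix.

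The statement depends on which irrationalities are allowed, so I begin with the problems themselves. All fields contain $\C$. An equation is \emph{$s$-parametric} if its coefficients generate a field of transcendence degree at most $s$ over $\C$. Throughout, $f(x)=0$ is an equation over a field $k$ with distinct roots $x_1,\dots,x_n$, splitting field $K$ and Galois group $G$.

\medskip\noindent
I. \textbf{Klein's problem}. Find $\varphi\in k[x]$ such that the quantities $y_i=\varphi(x_i)$ are distinct and $\prod(y-y_i)=0$ is $s$-parametric. This equation is called an \emph{$s$-parametric resolvent over $k$}. An equivalent problem is the following.
\begin{enumerate}
\item[(Ia)] Find a $G$-stable subfield $F\subset K$, of transcendence degree at most $s$ over $\C$, on which $G$ acts faithfully.
\end{enumerate}
Indeed, the $y_i$ generate such a field. Conversely, given $F$, take one root $x_i$ from each orbit, with stabilizer $H$. Let $y_i$ be a primitive element of $F^H/F^G$, and attach $\sigma y_i$ to $\sigma x_i$. After adding constants to separate the orbits, Lagrange interpolation gives $\varphi$.

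In Klein's problem \emph{with accessory irrationalities}, one may first replace $k$ by a finite extension $k'$ of a restricted kind, with $K\cap k'=k$.

\medskip\noindent
II. \textbf{Hilbert's problem}. Reach a field containing $K$ from $k$ by adjoining, finitely many times, the roots of an $s$-parametric equation.

\medskip
If accessory irrationalities are forbidden, as they are in the introduction of \cite{Ch1}, then \emph{the theorem is false, and I do not prove it in that form}. The quintic is a counterexample (Theorem \ref{kron}). Chebotarev's later account of his result does allow them \cite[pp.~331--333]{Ch2}. His model there is Klein's treatment of the quintic, which uses square roots. In the application to the alternating group he permits irrational coefficients whose own resolvents obey the same bound on the number of parameters. I prove the theorem in this sense, for every $s$-group and every equation, with a smaller bound on the accessory irrationalities (Theorem \ref{main}). The bound $s$ in Problem II follows, even when $G$ is not simple.

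The closest modern result is due to Z. Reichstein \cite[Theorem 1.1]{Re}. A torsor under a connected algebraic group is split by a tower of $5$-parametric equations, and by $1$-parametric ones if there is no factor $E_8$. Together with the twisting criteria of \cite{DR} and \cite{GSW}, this leads to bounds of Chebotarev's kind in Problem II, though I have not found his theorem deduced in print. That route uses J. Tits's theorem on splitting by radicals, which treats the simple types separately and rests on the Merkurjev--Suslin theorem in type $A$. The proof below needs only Levi's theorem, Borel's fixed point theorem and the root decomposition. Its underlying idea, that a twisted group is split by splitting one maximal torus, is standard (see \cite[Chapter III]{Se1}).

\tableofcontents

\section{Subalgebras of simple transformation groups}

Let $\fl$ be a simple complex Lie algebra, and let $L$ be the identity component of $\Aut(\fl)$. This algebraic group has Lie algebra $\fl$, and its only closed normal subgroups are $1$ and $L$. Fix a Cartan subalgebra $\ft$, of dimension $r$, and write
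\[
\fl=\ft\oplus\bigoplus_\alpha\fl_\alpha .
\]
The root spaces $\fl_\alpha$ are lines, and the roots occur in pairs $\pm\alpha$.

\begin{theorem}\label{sub}
Suppose that $\fl$ has a proper subalgebra of codimension at most $s$. Then it has one, $\fp$, that contains $\ft$. Moreover $r\le s$.
\end{theorem}

\begin{proof}
We may assume that the given subalgebra is nonzero. The subalgebras of its dimension form a nonempty closed $L$-stable subset of a Grassmannian. A torus acting on a nonempty projective variety has a fixed point (Borel's theorem, \cite[\S21.2]{Hu}), so one of these subalgebras, $\fh$, satisfies $[\ft,\fh]\subset\fh$. Put $\fp=\ft+\fh$. This subalgebra is proper, since otherwise $\fh$ would be an ideal.

Now $\fp$ is the sum of $\ft$ and of all but at most $s$ root spaces. If $r>s$, the missing roots all vanish at some nonzero $t\in\ft$, and then $0\ne\fn:=[t,\fl]\subset\fp$. We have $\fl=\fz\oplus\fn$, where $\fz$ is the centralizer of $t$, and $[\fz,\fn]\subset\fn$. The subalgebra generated by $\fn$ is therefore normalized by both $\fz$ and $\fn$. It is a nonzero ideal inside $\fp$, which is impossible.
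\end{proof}

Let $X$ be the $L$-orbit of $\fp$ in the Grassmannian. It is an irreducible variety. The Lie algebra of the stabilizer of $\fp$ contains $\fp$, so
\begin{equation}\label{dim}
\dim X\le\dim\fl-\dim\fp\le s .
\end{equation}

\begin{theorem}\label{gen}
Let $1\ne\sigma\in L$. The union of the $\sigma$-stable members of $X$ is not Zariski dense in $\fl$.
\end{theorem}

\begin{proof}
Since $\fp$ is not an ideal, $L$ acts on $X$ nontrivially, hence faithfully. So the fixed locus $X^\sigma$ has smaller dimension than $X$. By \eqref{dim}, the pairs $(\fq,v)$ with $\fq\in X^\sigma$ and $v\in\fq$ form a variety of dimension less than $\dim X+\dim\fp\le\dim\fl$. The union in question is its image in $\fl$.
\end{proof}

Varieties of such pairs are familiar from the Grothendieck--Springer resolution.

\section{Finite groups inside continuous groups}

By an \emph{$s$-group} we mean a connected Lie group $\Gamma$ whose Lie algebra is isomorphic to a Lie algebra of vector fields on an $s$-dimensional manifold. The group may be complex, with holomorphic fields on a complex manifold, or real, with smooth fields on a real one. Thus only a local action is assumed, and it need not be transitive or algebraic. The following reduction by Levi's theorem is Chebotarev's idea \cite[\S\S2--3]{Ch1}.

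\begin{theorem}\label{red}
Let $G$ be a finite subgroup of an $s$-group $\Gamma$. There are simple complex Lie algebras $\fl_1,\dots,\fl_m$, each with a proper subalgebra of codimension at most $s$, and a homomorphism $G\to L_1\times\dots\times L_m$ with solvable kernel.
\end{theorem}

\begin{proof}
Let $\fg$ be the Lie algebra of $\Gamma$, complexified if $\Gamma$ is real, and let $\fr$ be its radical. Write $\fg/\fr=\fl_1\oplus\dots\oplus\fl_m$ with the $\fl_i$ simple. As $\Gamma$ is connected, the adjoint action gives a homomorphism $\Gamma\to\prod L_i$. Let $N$ be its kernel. The Lie algebra of $N$ lies in $\fr$, so the identity component $N^0$ is solvable. The group $N/N^0$ is discrete and normal in the connected group $\Gamma/N^0$, hence central. So $N$ is solvable.

By Levi's theorem \cite[Chapter III]{Ja}, $\fg/\fr$ is isomorphic to a subalgebra of $\fg$. Each $\fl_i$ is therefore an algebra of vector fields in $s$ variables, with complex coefficients. Choose a point at which these fields do not all vanish. Those that do vanish there form a proper subalgebra of codimension at most $s$.
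\end{proof}

Next let $G=\Gal(K/k)$ act linearly on a finite-dimensional complex vector space $V$. An element $\sigma\in G$ acts on $V_K=V\otimes_\C K$ in two commuting ways. We write $v\mapsto\sigma v$ for the action of its complex matrix, and $v\mapsto\sigma_*v$ for its action on the coordinates. Call $v$ \emph{invariant} if $\sigma\sigma_*v=v$ for all $\sigma$. The next statement is A. Speiser's lemma \cite{Sp}.

\begin{theorem}\label{inv}
The space $V_K$ has a $K$-basis of invariant vectors. For every nonzero polynomial $D$ on $V$ there is an invariant $v\in V_K$ with $D(v)\ne0$.
\end{theorem}

\begin{proof}
Let $(\theta_j)$ be a basis of $K/k$. For $w\in V$ the vectors $\sum_\sigma\sigma(\theta_j)\,\sigma w$ are invariant. The matrix $(\sigma\theta_j)$ is invertible, so $w$ is a $K$-linear combination of them. Hence there is an invariant basis $(e_i)$. The invariant vectors are exactly the sums $\sum c_ie_i$ with $c_i\in k$. Since $k$ is infinite, the nonzero polynomial $D(\sum c_ie_i)$ does not vanish for all such $c_i$.
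\end{proof}

\section{Solution of the resolvent problem}

We can now state the main theorem.

\begin{theorem}\label{main}
Suppose that the Galois group $G$ of $f(x)=0$ is simple and is isomorphic to a subgroup of an $s$-group. Then $f(x)=0$ has an $s$-parametric resolvent over a Galois extension $k'/k$ with $K\cap k'=k$. Either $k'=k$, or $k'$ is obtained by adjoining the square root of an element of $k$ and the roots of one $(s-1)$-parametric equation over $k$.
\end{theorem}

\begin{remark}
For $s=1$ the accessory equation has constant coefficients, and only the square root remains. Theorem \ref{kron} shows that it cannot be dropped.
\end{remark}

The construction does not use the simplicity of $G$, and we carry it out first.

\begin{theorem}\label{core}
Let $G\subset L$, where $\fl$ has a proper subalgebra of codimension at most $s$. There are an element $c\in k$ and an $(s-1)$-parametric equation $\Psi(z)=0$ over $k$ with the following property. If $k'$ is generated over $k$ by $\sqrt c$ and the roots of $\Psi$, then $f(x)=0$ has an $s$-parametric resolvent over $k'$.
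\end{theorem}

\begin{proof}
Take $\fp$ and $X$ as in \S1. Call $t\in\ft$ \emph{general} if the values $\alpha(t)$ are distinct and nonzero and $\sum_\alpha\alpha(t)^2\ne0$. The last expression is the Killing form, so the general elements form a nonempty open subset of $\ft$. Their conjugates contain a nonempty Zariski open subset of $\fl$, because the differential of $L\times\ft\to\fl$ at $(1,t)$ has image $\ft+[\fl,t]=\fl$. Together with Theorem \ref{gen}, this gives a nonzero polynomial $D$ on $\fl$ such that $D(v)\ne0$ implies:
\begin{enumerate}
\item[(a)] $v=\gamma t$ for some $\gamma\in L$ and some general $t\in\ft$;
\item[(b)] no member of $X$ that contains $v$ is stable under an element $\sigma\ne1$ of $G$.
\end{enumerate}
By the Nullstellensatz, both implications remain true for points with coordinates in an algebraic closure $\Omega$ of $K$. By Theorem \ref{inv}, choose an invariant $v\in\fl_K$ with $D(v)\ne0$. Write $v=\gamma t$ over $\Omega$ as in (a).

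\smallskip
\emph{The accessory equation.} The map $\ad v$ takes invariant vectors to invariant vectors. Its matrix in an invariant basis, and hence its characteristic polynomial, has coefficients in $k$. Its nonzero eigenvalues are the $\lambda_\alpha=\alpha(t)$. Put
\begin{equation}\label{acc}
c=\sum_\alpha\lambda_\alpha^2\in k^\times,\qquad
\Psi(z)=\prod_\alpha\Bigl(z-\frac{\lambda_\alpha}{\sqrt c}\Bigr).
\end{equation}
As $\lambda_{-\alpha}=-\lambda_\alpha$, we have $\Psi\in k[z]$. The roots of $\Psi$ are complex linear forms in the $r$ coordinates of $t/\sqrt c$, and these coordinates satisfy the relation $\sum_\alpha\alpha(t/\sqrt c)^2=1$. So $\Psi$ has at most $r-1\le s-1$ parameters. The field $k'$ contains all the $\lambda_\alpha$.

\smallskip
\emph{The resolvent.} Put
\begin{equation}\label{res}
P(z)=z\prod_{\fl_\alpha\subset\fp}(z-\lambda_\alpha)\in k'[z],\qquad
\fq=\ker P(\ad v).
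\end{equation}
Since $t$ is general, $\ker P(\ad t)=\fp$ over $\Omega$. Hence $\fq=\gamma\fp$ is an $\Omega$-point of $X$, and it contains $v$. Let $F$ be the field generated over $\C$ by the ratios of the Pl\"ucker coordinates of $\fq$. By \eqref{dim}, its transcendence degree is at most $s$. The matrix $P(\ad v)$ has entries in $K'=Kk'$, so $\fq$ is defined over $K'$ and $F\subset K'$.

Let $\sigma\in\Gal(K'/k')\subset G$. The semilinear automorphism $\sigma\sigma_*$ of $\fl_{K'}$ preserves the bracket, the vector $v$ and the coefficients of $P$. It therefore preserves $\fq$, that is,
\[
\sigma_*\fq=\sigma^{-1}\fq .
\]
The Pl\"ucker ratios of the left side are the images under $\sigma$ of those of $\fq$. The ratios of the right side lie in $F$, because $\sigma^{-1}$ is a complex matrix. So $F$ is stable under $\Gal(K'/k')$. If $\sigma$ is the identity on $F$, then $\sigma_*\fq=\fq$. Hence $\sigma\fq=\fq$, and $\sigma=1$ by (b). Thus $F$ solves Problem Ia for $K'/k'$.
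\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $G$ has prime order $p$, then $s\ge1$ and $K=k(\sqrt[p]{a})$ for some $a\in k$. We take $k'=k$ and $F=\C(\sqrt[p]{a})$.

Otherwise $G$ is not solvable. By Theorem \ref{red} it maps nontrivially, hence injectively, to some $L_i$, and Theorem \ref{core} applies. Since $G$ is simple and $k'/k$ is Galois, $K\cap k'$ is $k$ or $K$. In the first case we are done.

In the second case no accessory irrationality is needed. Let $E$ be generated over $\C$ by $\sqrt c$ and the roots of $\Psi$. This field has transcendence degree at most $s$, it is stable under $\Gal(k'/k)$, and that group acts on it faithfully. With $H=\Gal(k'/K)$, the group $G=\Gal(k'/k)/H$ acts faithfully on $E^H\subset K$. So $E^H$ solves Problem Ia over $k$ itself.
\end{proof}

\begin{example}\label{ex}
Let $\fl=\mathfrak{sl}_d$ and let $\fp$ be the stabilizer of a line, so that $s=d-1$. Then $v$ is a matrix whose characteristic polynomial lies in $k[z]$, and $F$ is generated by the ratios of the coordinates of one eigenvector. For $d\le4$ the eigenvalues are expressible in radicals. The embeddings $A_5\subset\PGL_2(\C)$, $A_6\subset\PGL_3(\C)$ and $A_7\subset\PGL_4(\C)$ thus give the classical reductions of the equations of degrees $5$, $6$, $7$ to $1$, $2$, $3$ parameters. These reductions, and the use of covariants and their fixed points to obtain them, go back to F. Klein and P. Gordan (see \cite{Kl1}, \cite{Kl2}). R. Brauer \cite{Br} related the accessory irrationalities for collineation groups to splitting fields of simple algebras.
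\end{example}

Chebotarev expected that simplicity could be dispensed with. For Hilbert's problem this now follows.

\begin{theorem}
If $G$ is any finite subgroup of an $s$-group, then Problem II is solvable with $s$ parameters.
\end{theorem}

\begin{proof}
We may assume $G\ne1$, so that $s\ge1$. In the notation of Theorem \ref{red}, let $K_i$ be the fixed field of the kernel of $G\to L_i$. By Theorem \ref{core}, we reach a field containing $K_i$ by solving three $s$-parametric equations: $z^2=c$, then $\Psi(z)=0$, then the resolvent. Do this for each $i$. The extension $K/K_1\cdots K_m$ is solvable, so $1$-parametric equations $z^p=a$ complete the tower.
\end{proof}

\section{Limits of the main theorem}

It remains to show that accessory irrationalities are necessary. The group $A_5$ is simple and lies in the $1$-group $\PGL_2(\C)$. The following theorem of Kronecker and Klein \cite{Kl1} therefore contradicts the literal statement of \cite[Theorem 3.1]{Ch1}. I recall its classical proof.

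\begin{theorem}\label{kron}
Let $x_1,\dots,x_5$ be independent variables, $K=\C(x_1,\dots,x_5)$ and $k=K^{A_5}$. The equation $\prod(x-x_i)=0$ has no $1$-parametric resolvent over $k$.
\end{theorem}

\begin{proof}
Suppose that $F$ solves Problem Ia with $s=1$. By the L\"uroth--Gordan theorem \cite[Chapter 1]{Sc}, a subfield of $K$ of transcendence degree $1$ over $\C$ has the form $\C(z)$. Write $F=\C(u/w)$ with $u,w$ coprime polynomials. Each $\sigma\in A_5$ acts on $u/w$ by a fractional linear substitution:
\[
\frac{\sigma u}{\sigma w}=\frac{au+bw}{a'u+b'w},\qquad ab'-a'b\ne0 .
\]
Both fractions are in lowest terms, so $\sigma u$ and $\sigma w$ lie in $\C u+\C w$. This plane is a faithful representation of $A_5$, and the determinant is trivial on a nonabelian simple group. But $\SL_2(\C)$ has only one involution, while $A_5$ has fifteen.
\end{proof}

\begin{remark}
The same proof shows that no linear representation of $A_5$ has an equivariant rational map onto the icosahedral line. This locates a faulty step in \cite[\S3]{Ch1}. There the coordinates of the $s$-dimensional space are taken to be rational functions on a power of the linear representation, which is impossible for $\SO_3$ acting on a conic. The literal statement also fails for $s=2$ and $s=3$. Without accessory irrationalities, $A_6$ requires three parameters \cite{Se2} and $A_7$ requires four \cite{Du}.
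\end{remark}

For subgroups of the linear and orthogonal groups, the two cases on which Chebotarev's argument is built, the classical constructions need less than Theorem \ref{main} allows.

\begin{theorem}
Let $G\subset\GL(V)$ be nonabelian and simple, and let $s\ge1$.
\begin{enumerate}
\item If $\dim V=s+1$, there is an $s$-parametric resolvent over $k$.
\item If $\dim V=s+2$ and $G$ preserves a nondegenerate quadratic form $Q$, there is one over an extension of $k$ of degree at most $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $G$ contains no scalar other than $1$. So the points of $\mathbb P(V)$ with nontrivial stabilizer form a finite union $Z$ of proper linear subspaces.

(1) By Theorem \ref{inv}, choose a nonzero invariant $v$ with $[v]\notin Z$. Since $\sigma_*v=\sigma^{-1}v$, the ratios of its coordinates generate a field solving Problem Ia, exactly as in Theorem \ref{core}.

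(2) The quadric $Q=0$ is irreducible and spans $\mathbb P(V)$. Its intersection with $Z$ thus has codimension at least $2$ in $\mathbb P(V)$, and a general line misses it. Theorem \ref{inv}, applied to $V\oplus V$, gives invariant $v,w$ that span such a line and satisfy $Q(w)\ne0$. The quadratic equation $Q(v+zw)=0$ has coefficients in $k$. Adjoin a root $z$. The vector $v+zw$ is invariant under $\Gal(K(z)/k(z))$, and it defines a point of the $s$-dimensional quadric outside $Z$. We conclude as in (1).
\end{proof}

For $A_n$ acting on the hyperplane $\sum x_i=0$, with $n\ge5$, part (2) gives Chebotarev's value $s=n-3$.

In general I do not claim that the accessory equation \eqref{acc} is solvable in radicals. Outside type $E_8$, radicals can be used in its place by the deeper theorem of Tits mentioned above (see \cite{Re}). Nor is anything claimed here about the converse assertion \cite[Theorem 4.1]{Ch1}.

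\end{document}
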